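\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pow}{\mathcal{P}}

\begin{document}

\begin{center}
{\large How Easily Can a Small Forcing Create Kurepa Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
We give a short proof of a theorem of Jin and Shelah: relative to a strongly
inaccessible cardinal, it is consistent that CH holds, no Kurepa tree exists,
and some $\omega$-distributive Aronszajn tree adds a Kurepa tree. Our
conditions are L\'evy collapsing conditions together with one countable
family of sets. We first define the forcing and exhibit the Aronszajn tree.
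Then we show by Silver's splitting argument that the model has no Kurepa
trees. We close with two questions.
\end{quote}

\section{Introduction}

An $\omega_1$-tree is a tree of height $\omega_1$ whose levels are countable,
and a branch is a chain meeting every level. An $\omega_1$-tree is Aronszajn
if it has no branches, and Kurepa if it has at least $\omega_2$ branches.
Stewart [St] added a Kurepa tree by a forcing notion of size $\omega_2$.
Silver [Si] showed that there are no Kurepa trees in the L\'evy model, where
a strongly inaccessible cardinal is collapsed to $\omega_2$ by countable
conditions. Can an $\omega_1$-preserving forcing notion of size $\omega_1$
add a Kurepa tree to a model of CH which has none? The main theorem of Jin
and Shelah [JS1] says that this can happen.

\begin{theorem}[Jin and Shelah]
If $\kappa$ is strongly inaccessible, then in some generic extension CH
holds, $\kappa=\omega_2$, there are no Kurepa trees, and there is an
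$\omega$-distributive Aronszajn tree $T$ which forces that a Kurepa tree
exists.
\end{theorem}

The forcing in [JS1] adds $T$, a $T$-name for a second tree, $T$-names for
$\kappa$ branches of that tree, and collapsing functions. It is strategically
closed, has supports of size $\omega_1$, and carries a requirement on
conservative extensions of nodes. Kurepa trees are excluded by an induction
with thirteen clauses over a $\Delta$-system of isomorphic elementary
submodels. Krueger and Stejskalov\'a [KS] later proved the stronger result
that $T$ can be a Souslin tree. They add automorphisms to a free Souslin tree
and carry out a long analysis of the quotients of that forcing. Their method
is adapted to models without CH in [LS].

The purpose of this paper is to give an elementary proof of Theorem 1. We add
sets $C_\xi\subseteq\omega_1$ for $2\leqslant\xi<\kappa$, and a family $F$ of
countable subsets of $\omega_1$ which is closed under initial segments and
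under intersection with each $C_\xi$. The family $F$ forms an $\omega_1$-tree
$K$. The sets $C_\xi$ are not required to be branches of $K$. But once a
generic branch $D$ is added, all the sets $D\cap C_\xi$ are branches. Since
the $C_\xi$ need not be branches, the plain union of a decreasing sequence of
conditions is a condition, and this lets Silver's argument go through. No
games, elementary submodels or bookkeeping are needed.

In Section 2 we define the model and find $T$. In Section 3 we show that the
model has no Kurepa trees.

Several ideas are borrowed. The plan of adding the tree, the names for
branches and the collapsing functions all at once is from [JS1]. Thinning out
a set to make it a branch is familiar from the construction of a Kurepa tree
from $\diamondsuit^+$. Lemma 7 uses Kunen's device [K] of finding a closed
dense subset in a two-step iteration. The proof of Lemma 10 is Silver's
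argument run in a quotient; for an earlier use of that argument in quotients
see [JS2].

We write $q\leqslant p$ when $q$ is the stronger condition, and we do not
insist that forcing notions be separative. When forcing with a tree, higher
nodes are stronger. A forcing notion is $\omega_1$-closed if every decreasing
$\omega$-sequence has a lower bound, and $\omega$-distributive if it adds no
$\omega$-sequences of ordinals. Level $\alpha$ of a tree $U$ is $U_\alpha$. A
tree is normal if every node has two incomparable extensions and has an
extension on each higher level. An $\omega_1$-tree $U$ can always be replaced
by a downward closed $\omega_1$-subtree of $2^{<\omega_1}$ with the same
number of branches and the same generic extensions. To do so, identify
$U_\alpha$ with a subset of $[\omega\alpha,\omega\alpha+\omega)$, code
$u\in U_\alpha$ by the characteristic function of $\{v:v\leqslant_U u\}$ on
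$\omega\alpha+\omega$, and close downward.

Besides the basic theory of forcing we use three standard facts about Souslin
trees, {\em i.e.} $\omega_1$-trees with no uncountable chains or antichains.
\begin{itemize}
\item[(S1)] A normal Souslin tree can be added by a forcing notion of size
$2^\omega$.
\item[(S2)] A normal Souslin tree is $\omega$-distributive.
\item[(S3)] A Souslin tree remains Souslin after $\omega_1$-closed forcing.
\end{itemize}
For (S1) and (S2) see [J, Chapter 15]. For (S3), given a name for an
uncountable chain or antichain, decide $\omega_1$ of its members along a
decreasing $\omega_1$-sequence of conditions. This yields an uncountable
chain or antichain in the ground model.

\section{A Small Forcing Creates a Kurepa Tree}

Let $\kappa$ be strongly inaccessible in $V$. The forcing in (S1) keeps
$\kappa$ inaccessible, so we may assume that $V$ contains a normal Souslin
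tree $R$. It will be used only in Lemma 9.

\begin{definition}
A condition in $\PP$ is a triple
\[p=\langle\delta_p,\ \langle g^p_\xi:\xi\in A_p\rangle,\ F_p\rangle\]
such that
\begin{itemize}
\item[(a)] $\delta_p<\omega_1$ and $A_p$ is a countable subset of the
interval $[2,\kappa)$,
\item[(b)] $g^p_\xi:\delta_p\to\xi$ for $\xi\in A_p$; we write
$c^p_\xi=\{\alpha<\delta_p:g^p_\xi(\alpha)\neq0\}$,
\item[(c)] $F_p$ is a nonempty countable family of subsets of $\delta_p$,
\item[(d)] if $x\in F_p$, then $x\cap\alpha\in F_p$ for all
$\alpha<\delta_p$, and $x\cap c^p_\xi\in F_p$ for all $\xi\in A_p$.
\end{itemize}
Let $q\leqslant p$ iff $\delta_q\geqslant\delta_p$, $A_q\supseteq A_p$,
$g^q_\xi\supseteq g^p_\xi$ for all $\xi\in A_p$, and
\[F_q\cap\pow(\delta_p)=F_p.\]
\end{definition}

Note that $\emptyset\in F_p$ for every $p$. For $X\subseteq\kappa$, let
$p\res X$ be the condition obtained from $p$ by deleting the functions
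$g^p_\xi$ with $\xi\notin X$, while keeping $\delta_p$ and $F_p$. Then
$p\leqslant p\res X$, and the map $p\mapsto p\res X$ preserves the order.

\begin{lemma}
Let $p\in\PP$.

(1) If $\delta_p\leqslant\delta<\omega_1$ and $A$ is countable with
$A_p\subseteq A\subseteq[2,\kappa)$, then there is a $q\leqslant p$ with
$\delta_q=\delta$ and $A_q=A$.

(2) Given values $v_\xi<\xi$ for $\xi\in A_p$, there is a $q\leqslant p$ with
$\delta_q=\delta_p+1$, $g^q_\xi(\delta_p)=v_\xi$ for all $\xi\in A_p$, and
$F_q=\{y\subseteq\delta_p+1:y\cap\delta_p\in F_p\}$.
\end{lemma}

\noindent{\bf Proof:}\quad
(1) Let all new values of the functions be $0$ and let $F_q=F_p$. Each
$c^q_\xi$ is either $c^p_\xi$ or empty, so (d) holds.

(2) Put $A_q=A_p$. This determines $q$. Clause (d) holds because for
$y\in F_q$, $\alpha\leqslant\delta_p$ and $\xi\in A_p$, the sets
$y\cap\alpha$ and $(y\cap c^q_\xi)\cap\delta_p=(y\cap\delta_p)\cap c^p_\xi$
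are in $F_p$. \quad$\Box$

\begin{lemma}
Let $\langle p_n:n\in\omega\rangle$ be decreasing in $\PP$. Define
$p=\bigcup_np_n$ by
\[\delta_p=\sup_n\delta_{p_n},\quad A_p=\bigcup_nA_{p_n},\quad
g^p_\xi=\bigcup\{g^{p_n}_\xi:\xi\in A_{p_n}\},\quad F_p=\bigcup_nF_{p_n}.\]
Then $p$ is a condition below every $p_n$. So $\PP$ is $\omega_1$-closed.
\end{lemma}

\noindent{\bf Proof:}\quad
Clauses (a)--(c) and closure under initial segments are immediate. Given
$x\in F_p$ and $\xi\in A_p$, take $n$ with $x\in F_{p_n}$ and
$\xi\in A_{p_n}$. Then $x\cap c^p_\xi=x\cap c^{p_n}_\xi\in F_{p_n}$. Finally,
$F_p\cap\pow(\delta_{p_n})=F_{p_n}$ for every $n$, since the families
$F_{p_m}$ increase and $F_{p_m}\cap\pow(\delta_{p_n})=F_{p_n}$ for
$m\geqslant n$. \quad$\Box$

\begin{lemma}
Suppose $p,r\in\PP$, $A_r\subseteq X\subseteq\kappa$ and
$r\leqslant p\res X$. Then there is a condition $p\wedge r$ below both $p$
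and $r$ such that $(p\wedge r)\res X=r$.
\end{lemma}

\noindent{\bf Proof:}\quad
Adjoin to $r$ the functions $g^p_\xi$ for $\xi\in A_p\smallsetminus X$,
extended by zeros to the domain $\delta_r$. We only have to check (d) for
these $\xi$. If $x\in F_r$, then
$x\cap\delta_p\in F_r\cap\pow(\delta_p)=F_p$. Hence
\[x\cap c^p_\xi=(x\cap\delta_p)\cap c^p_\xi\in F_p\subseteq F_r.\quad\Box\]

Fix a $V$-generic filter $G\subseteq\PP$. The model for Theorem 1 is $V[G]$.

\begin{lemma}
$\PP$ has the $\kappa$-c.c. In $V[G]$ we have $\omega_1=\omega_1^V$,
$\omega_2=\kappa$ and CH.
\end{lemma}

\noindent{\bf Proof:}\quad
Since $\kappa$ is inaccessible, among any $\kappa$ conditions there are
$\kappa$ many whose sets $A_p$ form a $\Delta$-system, say with root $A$.
There are fewer than $\kappa$ possibilities for $p\res A$. So two of these
conditions, $p$ and $r$, satisfy $p\res A_r=p\res A=r\res A$. They are
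compatible by Lemma 5 with $X=A_r$.

Thus $\kappa$ remains a cardinal. By Lemma 4, $\omega_1$ is preserved and no
reals are added. By Lemma 3, for each $\xi\in[2,\kappa)$ the function
$\bigcup\{g^p_\xi:p\in G,\ \xi\in A_p\}$ maps $\omega_1$ onto $\xi$. So
$\kappa=\omega_2$, and CH holds because $(2^\omega)^V<\kappa$. \quad$\Box$

\medskip

In $V[G]$ let
\[F=\bigcup\{F_p:p\in G\}\quad\mbox{and}\quad
C_\xi=\bigcup\{c^p_\xi:p\in G,\ \xi\in A_p\}.\]
For $p\in G$ we have $F\cap\pow(\delta_p)=F_p$, and
$C_\xi\cap\delta_p=c^p_\xi$ when $\xi\in A_p$. Let
\[K=\{\langle\alpha,x\rangle:\alpha<\omega_1,\ x\in F,\ x\subseteq\alpha\},\]
where $\langle\beta,y\rangle$ extends $\langle\alpha,x\rangle$ iff
$\alpha\leqslant\beta$ and $y\cap\alpha=x$. Then $K$ is an $\omega_1$-tree,
because $F$ is closed under initial segments and each $F\cap\pow(\alpha)$ is
countable and nonempty. A node $\langle\alpha,x\rangle$ has the extension
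$\langle\beta,x\rangle$ on each higher level $\beta$.

\begin{lemma}
$\PP*\dot K$ has a dense $\omega_1$-closed subset.
\end{lemma}

\noindent{\bf Proof:}\quad
Let $\QQ$ consist of the pairs $(p,x)$ with $p\in\PP$ and $x\in F_p$, where
$x$ stands for the node $\langle\delta_p,x\rangle$. Thus
$(q,y)\leqslant(p,x)$ iff $q\leqslant p$ and $y\cap\delta_p=x$. Given
$(p,\dot t)\in\PP*\dot K$, choose $q\leqslant p$ which decides $\dot t$ to be
some $\langle\alpha,x\rangle$ and has $\delta_q\geqslant\alpha$. Then
$x\in F_q$ and $(q,x)\leqslant(p,\dot t)$. So $\QQ$ is dense.

Let $\langle(p_n,x_n):n\in\omega\rangle$ be decreasing in $\QQ$. Put
$p=\bigcup_np_n$ and $x=\bigcup_nx_n$, so that $x\cap\delta_{p_n}=x_n$ for
all $n$. Let $q$ be obtained from $p$ by adding to $F_p$ the countably many
sets
\[y=x\cap c^p_{\xi_1}\cap\dots\cap c^p_{\xi_k}
\qquad(k\geqslant0,\ \ \xi_1,\dots,\xi_k\in A_p).\]
Then $F_q$ is closed under intersection with each $c^p_\xi$. For $y$ as
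above and all large enough $n$,
\[y\cap\delta_{p_n}=x_n\cap c^{p_n}_{\xi_1}\cap\dots\cap c^{p_n}_{\xi_k}
\in F_{p_n}.\]
Taking initial segments, we get $y\cap\delta_{p_n}\in F_{p_n}$ for every $n$.
It follows that $F_q$ is closed under initial segments and that
$F_q\cap\pow(\delta_{p_n})=F_{p_n}$ for every $n$. So $q$ is a condition
below every $p_n$, and $(q,x)\in\QQ$ is a lower bound of the sequence.
\quad$\Box$

\begin{lemma}
If $H\subseteq K$ is $V[G]$-generic, then $K$ has at least $\kappa$ branches
in $V[G][H]$.
\end{lemma}

\noindent{\bf Proof:}\quad
Let $D=\bigcup\{x:\langle\alpha,x\rangle\in H\}$. Then $D\cap\alpha\in F$ for
all $\alpha<\omega_1$. Given $\alpha<\omega_1$ and $\xi\in[2,\kappa)$, take
$p\in G$ with $\delta_p\geqslant\alpha$ and $\xi\in A_p$. Then
$D\cap\alpha\in F_p$, so $D\cap C_\xi\cap\alpha\in F_p$ by (d). Hence
\[\{\langle\alpha,D\cap C_\xi\cap\alpha\rangle:\alpha<\omega_1\}\]
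is a branch of $K$.

To see that these branches are distinct, let $\xi\neq\zeta$ and
$(p,x)\in\QQ$. By Lemma 3(1) we may assume that $\xi,\zeta\in A_p$. Take $q$
from Lemma 3(2), with $v_\xi=1$ and all other values $0$. Then
$(q,x\cup\{\delta_p\})$ extends $(p,x)$ and forces that $\delta_p$ is in
$D\cap C_\xi$ but not in $C_\zeta$. By density,
$D\cap C_\xi\neq D\cap C_\zeta$. \quad$\Box$

\medskip

The tree $K$ is not Aronszajn, since every member of $F$ determines a branch.
We remedy this by taking a product with $R$. Let
\[T=\bigcup_{\alpha<\omega_1}(K_\alpha\times R_\alpha),\]
ordered coordinatewise. It is a normal $\omega_1$-tree.

\begin{lemma}
In $V[G]$ the tree $T$ is Aronszajn and $\omega$-distributive, and it forces
that $K$ is a Kurepa tree.
\end{lemma}

\noindent{\bf Proof:}\quad
By Lemma 4 and (S3), $R$ is Souslin in $V[G]$. A branch of $T$ would project
to a branch of $R$, so $T$ is Aronszajn.

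Nodes of $K$ and of $R$ extend to all higher levels, so $T$ is dense in the
product $K\times R$. Hence any extension of $V[G]$ by $T$ has the form
$V[G][H][H']$, where $H\subseteq K$ is $V[G]$-generic and $H'\subseteq R$ is
$V[G][H]$-generic. By Lemma 7, $V[G][H]$ is an extension of $V$ by an
$\omega_1$-closed forcing notion. So it has no new $\omega$-sequences of
ordinals, and by (S3) $R$ is Souslin there. By (S2), $H'$ adds no such
sequences either. Therefore $T$ is $\omega$-distributive and preserves
$\omega_1$. It preserves $\kappa=\omega_2$ because it has size $\omega_1$.
By Lemma 8, $K$ is a Kurepa tree in $V[G][H][H']$. \quad$\Box$

\section{There Were No Kurepa Trees Before}

For $\eta<\kappa$ let $\PP_\eta=\{p\in\PP:A_p\subseteq\eta\}$. It has size
less than $\kappa$, and it is $\omega_1$-closed by Lemma 4. If $E$ is dense
in $\PP_\eta$, then $\{p:p\res\eta\in E\}$ is dense in $\PP$ by Lemma 5.
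Hence
\[G_\eta=G\cap\PP_\eta=\{p\res\eta:p\in G\}\]
is a $V$-generic filter on $\PP_\eta$.

\begin{lemma}
In $V[G]$ every $\omega_1$-tree has at most $\omega_1$ branches.
\end{lemma}

\noindent{\bf Proof:}\quad
Let $U\subseteq2^{<\omega_1}$ be a downward closed $\omega_1$-tree in $V[G]$.
We regard its branches as members of $2^{\omega_1}$. The set $2^{<\omega_1}$
is the same in $V$ and $V[G]$, and has size less than $\kappa$ in $V$. By the
$\kappa$-c.c., a nice name for $U$ involves fewer than $\kappa$ conditions.
So $U\in V[G_\eta]$ for some $\eta<\kappa$. Fix a $\PP_\eta$-name $\dot U$
for $U$ which every condition forces to be a downward closed
$\omega_1$-subtree of $2^{<\omega_1}$.

Since $|\PP_\eta|<\kappa$, we have $2^{\omega_1}<\kappa$ in $V[G_\eta]$. So
it is enough to show that every branch of $U$ in $V[G]$ belongs to
$V[G_\eta]$. Suppose instead that some $p^*\in\PP$ forces that $\dot b$ is a
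branch of $\dot U$ and $\dot b\notin V[\dot G_\eta]$.

\medskip

{\bf Claim 10.1}\quad For every $p\leqslant p^*$ there are
$q_0,q_1\leqslant p$ and $\beta<\omega_1$ such that
$q_0\res\eta=q_1\res\eta$ and $q_i\forces\dot b(\beta)=i$ for $i=0,1$.

Proof of Claim 10.1:\quad Let $G'\subseteq\PP$ be $V$-generic with $p\in G'$.
The set
\[B=\{\langle\beta,i\rangle\in\omega_1\times2:(\exists q\leqslant p)
(q\res\eta\in G'_\eta\mbox{ and }q\forces\dot b(\beta)=i)\}\]
belongs to $V[G'_\eta]$ and contains the graph of $\dot b_{G'}$. That graph
is not in $V[G'_\eta]$, so the inclusion is proper. Hence for some $\beta$
both $\langle\beta,0\rangle$ and $\langle\beta,1\rangle$ are in $B$, say with
witnesses $q'_0$ and $q'_1$. Take $r\in G'_\eta$ below $q'_0\res\eta$ and
$q'_1\res\eta$, and let $q_i=q'_i\wedge r$. (Here and below, Lemma 5 is used
with $X=\eta$.) The claim is proved.

\medskip

Working in $V$, we choose $p_s\leqslant p^*$ and $\beta_s<\omega_1$ for
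$s\in2^{<\omega}$, and $r_n\in\PP_\eta$ for $n\in\omega$, such that
\begin{itemize}
\item[(1)] $p_{s^\frown i}\leqslant p_s$ and
$p_{s^\frown i}\forces\dot b(\beta_s)=i$ for $i=0,1$,
\item[(2)] $p_s\res\eta=r_n$ for all $s\in2^n$.
\end{itemize}
Start with $p_\emptyset=p^*$ and $r_0=p^*\res\eta$. Given $r_n$ and the $p_s$
for $s\in2^n$, set $r=r_n$ and treat the sequences $s\in2^n$ one at a time.
At the turn of $s$, apply the claim to $p_s\wedge r$ to get $q_{s,0}$,
$q_{s,1}$ and $\beta_s$, and replace $r$ by its extension
$q_{s,0}\res\eta=q_{s,1}\res\eta$. Let $r_{n+1}$ be the last value of $r$.
It is below every $q_{s,i}\res\eta$, so we may put
$p_{s^\frown i}=q_{s,i}\wedge r_{n+1}$. Then (1) and (2) hold.

For $f\in2^\omega$ let $p_f=\bigcup_np_{f\upharpoonright n}$, as in Lemma 4.
By (2), the condition
\[p_f\res\eta=\bigcup_nr_n\]
does not depend on $f$. Fix $\beta<\omega_1$ above all the $\beta_s$. Since
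$\PP_\eta$ is $\omega_1$-closed, there are $r'\leqslant\bigcup_nr_n$ in
$\PP_\eta$ and a sequence $\langle u_n:n\in\omega\rangle\in V$ of members of
$2^\beta$ such that
\[r'\forces\dot U_\beta=\{u_n:n\in\omega\}.\]
Define $f\in2^\omega$ recursively by
$f(n)=1-u_n(\beta_{f\upharpoonright n})$. By (1), $p_f$ forces that $\dot b$
differs from $u_n$ at $\beta_{f\upharpoonright n}$ for every $n$. So
$p_f\wedge r'$ is a condition below $p^*$ which forces
$\dot b\res\beta\notin\dot U_\beta$. This contradicts the choice of $p^*$.
\quad$\Box$

\medskip

Lemmas 6, 9 and 10 together prove Theorem 1.

\medskip

\noindent{\bf Remarks:}\quad
(1) The proof uses two different lower bounds for a decreasing sequence in
$\PP$. The one in Lemma 4 adds nothing to the family of sets, so it commutes
with restriction to $\eta$. This is what excludes Kurepa trees from $V[G]$.
The one in Lemma 7 adds sets which depend on all the coordinates, and this is
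why the proof of Lemma 10 does not apply to $\PP*\dot K$.

(2) Forcing with $T$ makes $T$ itself a Kurepa tree, since each branch of $K$
can be paired with the generic branch $H'$ of $R$.

\section{Questions}

Our tree $T$ is not Souslin. Indeed, by Lemma 3 there are uncountably many
$\alpha$ with $\{\alpha\}\in F$, and the nodes
$\langle\alpha+1,\{\alpha\}\rangle$ form an antichain of $K$, which lifts to
$T$. So we have not reproved the stronger theorem of [KS].

\begin{question}
Is there an equally short construction of a model of CH without Kurepa trees
in which some Souslin tree forces itself to be a Kurepa tree?
\end{question}

Jin and Shelah also proved, by separate arguments, that several classes of
small forcing notions add no Kurepa trees to the L\'evy model. Our proof
modifies the collapse, so it does not bear on the following question from
[JS1].

\begin{question}
Can a Kurepa tree be added to the L\'evy model itself by an
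$\omega_1$-preserving forcing notion of size $\omega_1$?
\end{question}

\end{document}
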